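\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\problem}[3]{\smallskip\begin{center}\fbox{\parbox{3.8in}{%
{\centering\scshape #1\par}\smallskip
\textbf{Input:} #2\par\textbf{Problem:} #3}}\end{center}\smallskip}

\begin{document}

\title[Vanishing of $l^2$-cohomology over one lamplighter group]{Vanishing of $l^2$-cohomology is undecidable over a single lamplighter group}
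\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grabowski proved that no algorithm decides whether a matrix over the integral group ring of $(\ZZ_2\wr\ZZ)^3$ has trivial $l^2$-kernel, and left open the case of $\ZZ_2\wr\ZZ$. We settle this case, with single elements in place of matrices: every recursively enumerable set is the set of those $n$ for which $A+nB$ is a zero-divisor, for suitable fixed $A,B\in\Z[\ZZ_2\wr\ZZ]$. We go on to show that for finitely generated metabelian groups, and for finitely generated amenable linear groups, the problem is decidable if and only if the finite subgroups have bounded order. We also solve the corresponding classification problem for central extensions of these groups, and find that unbounded torsion does not imply undecidability in general.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a finite CW-complex with fundamental group $G$. The $l^2$-Betti numbers of $X$, which go back to Atiyah \cite{Atiyah}, are the von Neumann dimensions of the $l^2$-cohomology groups of the universal cover of $X$; see \cite{Lueck} for the general theory. Each of them is the dimension of the kernel of a matrix over $\Z[G]$, and it vanishes exactly when that kernel is trivial.

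Grabowski \cite{Gra15} asked for which fixed groups $G$ this vanishing can be tested by an algorithm. He introduced the following two problems.

\problem{Kernel-over-$\Z[G]$}{a matrix $M$ over $\Z[G]$ with $k$ columns}{Is $M$ injective on $l^2(G)^k$?}
\problem{Zero-divisors-in-$\Z[G]$}{$T\in\Z[G]$}{Is $TS=0$ for some non-zero $S\in\Z[G]$?}

He proved that the first is undecidable for $(\ZZ_2\wr\ZZ)^3$ and the second for $(\ZZ_2\wr\ZZ)^4$. Consequently the vanishing of $l^2$-Betti numbers is undecidable for complexes with fundamental group $G^3$, whenever $G$ is finitely presented and contains $\ZZ_2\wr\ZZ$. To our knowledge these exponents have not been lowered since; the result is quoted in this form in the work of L\"oh and Uschold \cite{LU} on the computability of $l^2$-Betti numbers. The proof in \cite{Gra15} uses one lamplighter factor for each tape of a read-only Turing machine. A read-only machine with one tape is only a finite automaton, so the method does not reach $\ZZ_2\wr\ZZ$, which is singled out there as the most interesting open case.

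\smallskip
We remove the exponent. In topological terms the result is as follows. Throughout, $p$ is a prime.

\begin{theorem}\label{thm-top}
Let $G$ be a finitely presented group which contains $\ZZ_p\wr\ZZ$. No algorithm decides, given a finite $3$-dimensional CW-complex with fundamental group $G$ and with a single $3$-cell, whether its third $l^2$-Betti number is zero.
\end{theorem}

This follows from our main theorem.

\begin{theorem}\label{thm-main}
Let $G$ be a group which contains $\ZZ_p\wr\ZZ$, or more generally a central extension of $\ZZ_p\wr\ZZ$. For every recursively enumerable set $E\subset\N$ there are self-adjoint elements $A,B\in\Z[G]$ such that for all $n\in\N$
$$
n\in E\iff \ker(A+nB)\neq\{0\}\iff A+nB \text{ is a zero-divisor in }\Z[G].
$$
In particular Kernel-over-$\Z[G]$ and Zero-divisors-in-$\Z[G]$ are undecidable for $G=\ZZ_p\wr\ZZ$.
\end{theorem}

\begin{remarks}
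\begin{enumerate}
\item For $\ZZ_p\wr\ZZ$ no other sets $E$ can occur, because zero-divisors can be enumerated. Both problems for this group are thus equivalent to the halting problem, already for elements with support in one fixed finite set.
\item Baumslag's finitely presented metabelian group
$$\langle a,t,s\mid a^2=[t,s]=[t^{-1}at,a]=1,\ s^{-1}as=at^{-1}at\rangle$$
contains $\ZZ_2\wr\ZZ$ (see \cite{GLSZ}), so both theorems apply to it. In \cite{Gra15} its third and fourth powers were needed.
\item The idea is to use the values of a vector in the kernel as memory. The lamps spell out a tuple $x\in\N^r$ in unary, and the equation $M\xi=0$ forces $\xi$ to evaluate a polynomial at $x$. The Davis--Putnam--Robinson--Matiyasevich theorem does the rest.
\item Several ingredients have precedents. That it is undecidable whether some product of given matrices has a prescribed zero entry is classical \cite{Paterson}, and so is the use of Hilbert's tenth problem for questions of this kind \cite{SS}. Matrices over the lamplighter group ring whose kernels detect arithmetic relations between the gaps in a lamp configuration were used to produce irrational $l^2$-Betti numbers by Grabowski \cite{Gra16} and by Ara and Claramunt \cite{AC2}. The latter authors also found non-commutative rational series inside the $*$-regular closure of this ring \cite{AC1}. The matrix units in Section \ref{sec-single} are adapted from \cite{Gra15}.
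\end{enumerate}
\end{remarks}

As in \cite{Gra15}, a \emph{BFS-group} is a group whose finite subgroups have bounded order. It is shown there that Kernel-over-$\Z[G]$ is decidable for sofic BFS-groups which satisfy the Atiyah conjecture and have decidable word problem. It is natural to ask whether unbounded torsion always leads to undecidability. We prove that it does in two large classes of groups.

Let $\mathcal S$ consist of the finitely generated groups $G$ such that
\begin{enumerate}
\item[(a)] $G$ has an abelian normal subgroup with virtually polycyclic quotient (for example, $G$ is metabelian), or
\item[(b)] $G$ is amenable and linear over some field.
\end{enumerate}

\begin{theorem}\label{thm-dichotomy}
For $G\in\mathcal S$ the following are equivalent:
\begin{enumerate}
\item Kernel-over-$\Z[G]$ is decidable;
\item Zero-divisors-in-$\Z[G]$ is decidable;
\item $G$ is a BFS-group.
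\end{enumerate}
\end{theorem}

The implication from (3) to (1) and (2) is essentially in \cite{Gra15}; the converse implications are new. Case (b) is the reason for allowing central extensions in Theorem \ref{thm-main}: a solvable linear group can have unbounded torsion without containing any lamplighter group (Remark \ref{rem-linear}).

For central extensions of groups in $\mathcal S$ the answer is different, and we determine it as well. The \emph{torsion problem} asks whether a given word represents an element of finite order.

\begin{theorem}\label{thm-central}
Let $G$ be a finitely generated group with decidable word problem, and let $C$ be a central subgroup with $G/C\in\mathcal S$. Each of Kernel-over-$\Z[G]$ and Zero-divisors-in-$\Z[G]$ is decidable if and only if $G/C$ is a BFS-group and $G$ has decidable torsion problem.
\end{theorem}

Thus central torsion, however large, is harmless. In particular the question above has a negative answer in general.

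\begin{corollary}\label{cor-examples}
There are groups $G$ which are not BFS-groups and for which Kernel-over-$\Z[G]$ is decidable. One can take $G$ to be finitely presented and solvable, or to be finitely generated, residually finite and centre-by-metabelian.
\end{corollary}

We do not obtain a classification for all solvable groups. For instance, we do not know whether Kernel-over-$\Z[G]$ is undecidable for every finitely generated group $G=N\rtimes\ZZ$ with $N$ infinite and locally finite.

\smallskip
Section \ref{sec-decidable} contains the decidability result and the proof of Corollary \ref{cor-examples}. After the preliminaries of Section \ref{sec-prelim}, we encode a Diophantine equation in a matrix in Section \ref{sec-embed}. In Section \ref{sec-single} we replace the matrix by one element and prove Theorems \ref{thm-top} and \ref{thm-main}. Theorems \ref{thm-dichotomy} and \ref{thm-central} are proved in Section \ref{sec-classes}.

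\section{Notation and conventions}

We write $\N=\{0,1,\ldots\}$. The cyclic groups of infinite order and of order $p$ are $\ZZ$ and $\ZZ_p$. We identify the base group of $\ZZ_p\wr\ZZ$ with $\F_p[x^{\pm1}]$. Commutators are $[g,h]=g^{-1}h^{-1}gh$.

A matrix $M$ over $\Q[G]$ with $k$ columns acts on $l^2(G)^k$ by left multiplication, and $\ker M$ is the kernel of this operator. Since $\ker M=\ker M^*M$, and since denominators can be cleared, it makes no difference whether we allow rectangular matrices or rational coefficients. We use three standard facts.

\begin{enumerate}
\item[(F1)] If $H\le G$ and $M$ has entries in $\Q[H]$, then $M$ is injective on $l^2(G)^k$ if and only if it is injective on $l^2(H)^k$. The same holds for $\Q[G]^k$ and $\Q[H]^k$. This follows by splitting $G$ into cosets $Hg$.
\item[(F2)] If $G$ is amenable, then $\ker M\ne\{0\}$ if and only if $M\xi=0$ for some non-zero $\xi\in\Q[G]^k$ (see \cite{Elek,Pape}).
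\item[(F3)] If $G$ is finitely generated and $G_1\le G$ has finite index, then Kernel-over-$\Z[G]$ reduces to Kernel-over-$\Z[G_1]$. Indeed, splitting $G$ into cosets $gG_1$ rewrites $M$, algorithmically, as a larger matrix over $\Z[G_1]$.
\end{enumerate}

A group is \emph{poly-(torsion-free abelian)} if it has a finite subnormal series with torsion-free abelian factors. Such groups are amenable and right-orderable.

\section{Decidable kernel problem with unbounded torsion}\label{sec-decidable}

\begin{proposition}\label{prop-decidable}
Let $G$ be a finitely generated group with decidable word problem and decidable torsion problem. Suppose that the torsion elements of $G$ form a central subgroup $C$, and that $G/C$ is amenable and right-orderable. Then Kernel-over-$\Z[G]$ is decidable.
\end{proposition}

\begin{proof}
Let $M$ be a $k\times k$ matrix. By (F2), a non-trivial kernel has a witness which can be found by exhaustive search. We show that a trivial kernel also has such a witness. Running both searches in parallel then solves the problem.

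Let $R=\Q[C]$. For a maximal ideal $\mm$ of $R$, the ring $\Lambda_\mm=\Q[G]/\mm\Q[G]$ is a twisted group algebra of $G/C$ over the field $R/\mm$. It is a domain, since $G/C$ is right-orderable. It satisfies both Ore conditions by Tamari's argument: for a good enough F{\o}lner set $F$, the linear map $(u,v)\mapsto\alpha u-\beta v$, restricted to pairs supported in $F$, takes values in a space of dimension less than $2|F|$, and so has a kernel; likewise on the other side.

Write $d\in\Q[G]$ as $\sum d_jg_j$, with $d_j\in R$ and the $g_j$ in distinct cosets of $C$. Call $d$ \emph{nowhere zero} if the $d_j$ generate the unit ideal of $R$, or equivalently if $d\neq0$ in every $\Lambda_\mm$. Membership in $C$ is decidable, so the nowhere zero elements can be enumerated. It therefore suffices to prove the following.

\smallskip\textit{Claim.} We have $\ker M=\{0\}$ if and only if $DM=d\cdot\mathrm{Id}$ for some $D\in M_k(\Q[G])$ and some nowhere zero $d$.
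\smallskip

Every element of $R$ lies in a finite product of fields, and so is a unit times an idempotent. This has three consequences. An element of $\Q[G]$ which vanishes in all $\Lambda_\mm$ is zero. An element which vanishes in $\Lambda_\mm$ is annihilated by an idempotent of $R\setminus\mm$. Finally, if $d\ne0$ in $\Lambda_\mm$, then there is an idempotent $\eps\in R\setminus\mm$ such that $d\neq0$ in $\Lambda_{\mm'}$ whenever $\eps\notin\mm'$.

Suppose $D$ and $d$ exist, and $M\xi=0$ with $\xi\in\Q[G]^k$. Then $d\xi=0$, so $\xi$ vanishes over each $\Lambda_\mm$, and $\xi=0$. By (F2), $\ker M=\{0\}$.

Conversely, let $\ker M=\{0\}$ and fix $\mm$. Then $M$ is injective on $\Lambda_\mm^k$. Otherwise we could lift a non-zero vector in the kernel and multiply it by a suitable idempotent of $R\setminus\mm$, obtaining a non-zero vector in $\ker M$. So $M$ is invertible over the skew field of fractions of $\Lambda_\mm$. Clearing denominators and lifting, we obtain $D_\mm$, $d_\mm$ and an idempotent $\eps_\mm\in R\setminus\mm$ such that
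$$\eps_\mm(D_\mm M-d_\mm\cdot\mathrm{Id})=0,$$
and such that $d_\mm\neq0$ in $\Lambda_{\mm'}$ whenever $\eps_\mm\notin\mm'$. The $\eps_\mm$ generate the unit ideal, hence so do finitely many of them, say those for $\mm_1,\ldots,\mm_l$. The idempotents $\eps_i=\eps_{\mm_i}\prod_{j<i}(1-\eps_{\mm_j})$ are orthogonal and sum to $1$. Take $D=\sum\eps_iD_{\mm_i}$ and $d=\sum\eps_id_{\mm_i}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-examples}]
Consider the group of upper triangular $4\times4$ matrices over $\Z[1/p]$ with diagonal of the form $(1,p^i,p^j,1)$. Abels \cite{Abels} proved that it is finitely presented. The upper right corner gives a central copy of $\Z[1/p]$. Let $G$ be the quotient by $\Z\subset\Z[1/p]$. It is finitely presented and solvable, and it has the central subgroup $C=\Z[1/p]/\Z$.

For the second example we use a group of the kind studied by Hall \cite{Hall}. Take the matrices
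$$
\begin{pmatrix}1&f&h\\0&x^i&g\\0&0&1\end{pmatrix},\qquad f,g,h\in\Z[x^{\pm1}],\ i\in\Z,
$$
and let $G$ be the quotient of this $3$-generated group by the central subgroup given by $f=g=0$, $i=0$, $h\in2\Z[x^{\pm1}]$. It has the central subgroup $C=\F_2[x^{\pm1}]$, with metabelian quotient. Reducing modulo the ideals $(2l,x^l-1)$ shows that $G$ is residually finite.

In both cases $C$ is infinite and locally finite, and $G/C$ is poly-(torsion-free abelian). The word problem and the torsion problem are solved by multiplying matrices. So Proposition \ref{prop-decidable} applies.
\end{proof}

\section{Preliminaries on Diophantine sets and lamplighters}\label{sec-prelim}

The Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat} says that for every recursively enumerable $E\subset\N$ there are $r\ge2$ and $P\in\Z[X_1,\ldots,X_r]$ with
$$E=\{x_1\colon x\in\N^r,\ P(x)=0\}.$$
We fix such $E$ and $P$, and describe a linear automaton which evaluates $P$.

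Let $W$ be the space of complex polynomials in $X_1,\ldots,X_r$ of degree at most $\max(\deg P,1)$, and let $Y=(W^*)^r$. The components of $y\in Y$ are written $y^{(1)},\ldots,y^{(r)}$. For $x\in\N^r$ let $\delta^{(l)}_x\in Y$ be evaluation at $x$, placed in the $l$-th component. Let $\Theta_0\colon Y\to Y$ act on the $l$-th component as the dual of the substitution $X_l\mapsto X_l+1$, and let $\Theta_1(y^{(1)},\ldots,y^{(r)})=(0,y^{(1)},\ldots,y^{(r-1)})$. In the basis dual to the monomials these are integer matrices.

We encode $x\in\N^r$ by the binary word
$$w(x)=1\,0^{x_1}\,1\,0^{x_2}\,1\cdots1\,0^{x_r}\,1.$$
Its letters are indexed by $0,\ldots,|x|$, where $|x|=x_1+\cdots+x_r+r$. Let $0=i_0<i_1<\cdots<i_r=|x|$ be the positions of the ones. Put
$$
y_i(x)=\delta^{(l)}_{(x_1,\ldots,x_{l-1},\,i-i_{l-1},\,0,\ldots,0)}\qquad\text{for } i_{l-1}\le i<i_l,
$$
and $y_i(x)=0$ for $i<0$ and for $i\ge|x|$. Directly from the definitions,
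\begin{equation}\label{eq-run}
\begin{gathered}
y_0(x)=\delta_0^{(1)},\qquad y_{|x|-1}(x)=\delta^{(r)}_x,\\
y_i(x)=\Theta_{w(x)_i}\,y_{i-1}(x)\quad\text{for }1\le i\le|x|.
\end{gathered}
\end{equation}

\smallskip
A \emph{twisted lamplighter} is a group $H=\langle a,t\rangle$ with a central torsion subgroup $C$ such that $H/C\cong\ZZ_p\wr\ZZ$, where $a$ maps to the standard generator of order $p$ and $t$ maps to the shift. The case $C=\{1\}$ is allowed. Such a group is solvable.

Put $a_i=t^{-i}at^i$ and $N=\langle a_i\colon i\in\Z\rangle$. Then $H=N\rtimes\langle t\rangle$, the group $N$ is infinite and locally finite, and $C\le N$. In particular $H$ is not a BFS-group. The commutators $c_j=[a_0,a_j]$ are central, so
$$a_ia_{i+j}=c_j\,a_{i+j}a_i\qquad\text{for all } i,j.$$
Let $e_i\in\Q[N]$ be the average of the elements of the finite group $\langle a_i\rangle$, and let $q_i=1-e_i$. These are self-adjoint idempotents. The element $q_i$ kills vectors fixed by $a_i$, and fixes eigenvectors of $a_i$ with any eigenvalue other than $1$. Let $\omega$ be a primitive $p$-th root of unity.

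\begin{lemma}\label{lem-eigen}
For a finite interval $I\subset\Z$ and $w\in\{0,1\}^I$ there is a non-zero $\eta\in\C[N]$ with $a_i\eta=\omega^{w_i}\eta$ for all $i\in I$.
\end{lemma}

\begin{proof}
The finite group $F=\langle a_i\colon i\in I\rangle$ maps onto $\ZZ_p^I$, so it has a character $\theta$ with $\theta(a_i)=\omega^{w_i}$. Take $\eta=\sum_{g\in F}\theta(g)^{-1}g$.
\end{proof}

Note that this $\eta$ is fixed by $c_j$ for $1\le j<|I|$.

\begin{lemma}\label{lem-lift}
Let $Z$ be a central subgroup of a group $G$. If $G/Z$ contains a twisted lamplighter, then so does $G$.
\end{lemma}

\begin{proof}
Lift the two generators to $a,t\in G$. Let $H=\langle a,t\rangle$, and let $K$ be the kernel of $H\to\ZZ_p\wr\ZZ$. Then $[K,H]\le Z$, so the commutator map $K\times H\to Z$ is a homomorphism in each variable. In particular $[H,H]$ centralises $K$.

Put $u_i=t^{-i}[a,t]t^i$, $U=\langle u_i\colon i\in\Z\rangle$ and $D=[U,U]$. Both $D$ and the $u_i^p$ lie in $K$, so they are central in $U$. Hence $[u_i,u_j]^p=[u_i^p,u_j]=1$, and $D$ is abelian of exponent dividing $p$. For $d\in D$ we get $[d,t^p]=[d^p,t]=1$. Moreover $z=[u_0^p,t]$ is central and $u_i^p=u_0^pz^i$. Therefore $b=u_0u_1^{-2}u_2$ satisfies $b^p\in D$.

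Let $H_1=\langle b,t^p\rangle$ and $C_1=D\cap H_1$. Then $C_1$ is a central torsion subgroup of $H_1$, and modulo $C_1$ the elements $b,t^p$ satisfy the defining relations of $\ZZ_p\wr\ZZ$. They satisfy no further relations. Indeed, the image of $b$ in $H/K$ is $(x-1)^3\in\F_p[x^{\pm1}]$, and the elements $x^{pi}(x-1)^3$, $i\in\Z$, are linearly independent. So $H_1$ is a twisted lamplighter.
\end{proof}

\section{Embedding a Diophantine equation in a group ring}\label{sec-embed}

Fix a twisted lamplighter $H=\langle a,t\rangle$ and $n\in\N$. Let $\eps_1,\ldots,\eps_r$ be the standard basis of $\C^r$, and define $J\eps_l=\eps_{l+1}$ for $l<r$ and $J\eps_r=0$. Put
$$\Phi_i=1\otimes e_i+J\otimes q_i,\qquad\Phi_i^*=1\otimes e_i+J^*\otimes q_i.$$

Let $V$ be a $\C[N]$-module. Our unknowns are finitely supported sequences
$$s_i\in V,\qquad v_i\in Y\otimes V,\qquad g_i\in\C^r\otimes V\qquad(i\in\Z).$$
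For $R\in W$ we write $v_i^{(l)}(R)\in V$ for the $l$-th component of $v_i$ evaluated at $R$. We abbreviate $f_i=\sum_l\eps_l\otimes v_i^{(l)}(1)$. Consider the following equations, for all $i\in\Z$:
\begin{gather}
c_1s_i=q_is_i=a_{i-1}s_i=s_i,\tag{E1}\\
v_i=(\Theta_0\otimes e_i+\Theta_1\otimes q_i)\,v_{i-1}+\delta_0^{(1)}\otimes s_i,\tag{E2}\\
q_i\,v_{i-1}^{(r)}(P)=0,\tag{E3}\\
v_i^{(r)}(X_1)-n\,v_i^{(r)}(1)=0,\tag{E4}\\
g_i=a_{i+1}f_i+\tfrac19\,\Phi_{i+1}^*\,g_{i+1},\tag{E5}\\
q_{i-1}q_i\,g_i^{(1)}=0.\tag{E6}
\end{gather}
Equation (E1) says where a run of the automaton may start, (E2) performs the run, and (E3) and (E4) test its outcome. The last two equations serve to confine every run to an interval in which the lamps commute. They are not needed when $C=\{1\}$.

By (E2) and (E5), a solution is determined by the sequence $(s_i)$. Evaluating (E2) at the polynomial $1$ gives $f_i=\Phi_if_{i-1}+\eps_1\otimes s_i$. Hence
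\begin{equation}\label{eq-f}
f_i=\sum_{h\le i}\Psi_{h,i}(\eps_1\otimes s_h),\quad\text{where }\Psi_{h,i}=\Phi_i\cdots\Phi_{h+1}\text{ and }\Psi_{h,h}=1.
\end{equation}

Write $\xi\in\C[H]$ as $\sum t^i\xi_i$ with $\xi_i\in\C[N]$. Then
$$(t\xi)_i=\xi_{i-1},\qquad(a_j\xi)_i=a_{i+j}\xi_i,\qquad(c_1\xi)_i=c_1\xi_i.$$
So for $V=\C[N]$ the system (E1)--(E6) is the componentwise form of one equation $M(n)\xi=0$ with $\xi\in\C[H]^k$. Here $k=1+\dim Y+r$, and $M(n)$ is a matrix over $\Q[H]$. For example, (E2) becomes $v=(\Theta_0\otimes e_0+\Theta_1\otimes q_0)tv+\delta_0^{(1)}\otimes s$. The matrix $M(n)$ consists of a block $M_0$ which does not depend on $n$, and of one row $K(n)$ coming from (E4). The entries of $K(n)$ are \emph{scalars} which depend affinely on $n$.

The aim of this section is to prove the following.

\begin{proposition}\label{prop-matrix}
We have $\ker M(n)\neq\{0\}$ if and only if $n\in E$.
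\end{proposition}

We say that $\eta\in V$ has \emph{type $(h,x)$} if $q_{h+i}\eta=w(x)_i\,\eta$ for $0\le i\le|x|$. The vectors of a given type form a subspace. Suppose that $s_h=\eta$ has type $(h,x)$ and that all other $s_i$ vanish. By \eqref{eq-run}, the solution of (E2) is then $v_i=y_{i-h}(x)\otimes\eta$. Its $r$-th component vanishes unless $h+i_{r-1}\le i<h+|x|$. So for every $R\in W$
\begin{equation}\label{eq-output}
q_i\,v^{(r)}_{i-1}(R)=\begin{cases}R(x)\,\eta&\text{if }i=h+|x|,\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{lem-complete}
Let $x\in\N^r$ satisfy $P(x)=0$ and $x_1=n$. Let $\eta\in V$ be non-zero, with $a_{-1}\eta=\eta$ and $a_i\eta=\omega^{w(x)_i}\eta$ for $0\le i\le|x|$. Then \textup{(E1)--(E6)} have a non-zero solution which is supported in $0\le i<|x|$ and all of whose coordinates are scalar multiples of $\eta$.
\end{lemma}

\begin{proof}
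Let $s_0=\eta$, let $s_i=0$ for $i\ne0$, and let $v_i=y_i(x)\otimes\eta$. Then (E1) and (E2) hold, and (E3) follows from \eqref{eq-output}. Equation (E4) holds because $r\ge2$, so that the $r$-th component of $y_i(x)$ is either zero or evaluation at a point with first coordinate $x_1$.

We have $f_i=\eps_l\otimes\eta$ for $i_{l-1}\le i<i_l$. Put $g_i=0$ for $i\ge|x|$ and define the other $g_i$ by (E5). By downward induction, $g_i$ is a multiple of $\eps_l\otimes\eta$ for $i_{l-1}\le i<i_l$. Since $q_0\eta=\eta$ and $J^*\eps_1=0$, we get $g_i=0$ for $i<0$. Finally, $g_i^{(1)}$ vanishes unless $0\le i<i_1$. For $0<i<i_1$ we have $q_i\eta=0$, and for $i=0$ we have $q_{-1}q_0\eta=0$. This gives (E6).
\end{proof}

For the converse we use the following modules. For a character $\chi\colon C\to\C^\times$, let $V_\chi$ be the quotient of $\C[N]$ by the relations $c\xi=\chi(c)\xi$, $c\in C$. A transversal of $C$ in $N$ gives a basis of $V_\chi$, which we declare to be orthonormal. Since $C$ is torsion, $N$ acts unitarily. Hence the $q_i$ are orthogonal projections and the $\Phi_i$ have norm at most $1$. Characters separate the elements of $\C[C]$, so every non-zero element of $\C[N]$ has non-zero image in some $V_\chi$.

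\begin{lemma}\label{lem-types}
In every solution of \textup{(E1)--(E6)} over $V=V_\chi$, each $s_h$ is a finite sum of vectors of types $(h,x)$, $x\in\N^r$.
\end{lemma}

\begin{proof}
If $\chi(c_1)\neq1$ then all $s_h$ vanish by (E1). Otherwise let $m\ge2$ be the least $j\ge 1$ with $\chi(c_j)\ne1$, and put $m=\infty$ if there is none.

Let $I$ be a finite interval of at most $m$ integers. The $a_i$ with $i\in I$ commute on $V$. So $V$ is the orthogonal sum of the subspaces $V_w$, $w\in\{0,1\}^I$, on which $q_i$ acts as the scalar $w_i$. For $h\le i$ in $I$, the operator $\Psi_{h,i}$ acts on $\C^r\otimes V_w$ as $J^\nu$, where $\nu=w_{h+1}+\cdots+w_i$. By (E1), the component $(s_h)_w$ can be non-zero only if $w_h=1$. If in addition $\nu\ge r$, that is, if $J^\nu\eps_1=0$, then $(s_h)_w$ has type $(h,x)$ for some $x$.

\smallskip\textit{Case $m=\infty$.} Choose $I$ containing the support of the solution and such that $f_i=0$ at the right endpoint $i$ of $I$. By \eqref{eq-f}, for every $w$ we have
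$$\sum_{h\in I,\ w_h=1}J^{\,w_{h+1}+\cdots+w_i}\eps_1\otimes(s_h)_w=0.$$
The exponents in this sum are distinct. So whenever $(s_h)_w\neq0$, the exponent is at least $r$, as required.

\smallskip\textit{Case $m<\infty$.} Put $\sigma_h=\|\Psi_{h,h+m-2}(\eps_1\otimes s_h)\|$. By the discussion above, applied to $I=[h,h+m-2]$, it is enough to show that all $\sigma_h$ vanish.

Solving (E5) gives $g_j=\sum_{i\ge j}9^{j-i}\Psi_{j,i}^*a_{i+1}f_i$, where the sum may be cut off at any sufficiently large $i$. By \eqref{eq-f}, equation (E6) at $j$ becomes
\begin{equation}\label{eq-guard}
\sum_h\ \sum_{i\ge\max(j,h)}9^{j-i}\,\tau_{h,i}=0,
\end{equation}
where
$$\tau_{h,i}=q_{j-1}q_j\bigl(\Psi_{j,i}^*\,a_{i+1}\,\Psi_{h,i}(\eps_1\otimes s_h)\bigr)^{(1)}.$$

\smallskip\textit{Claim.} Let $j'=\max(j,h)$ and $j'\le i\le j'+m-2$. Then $\tau_{h,i}=0$, except when $(h,i)=(j,j+m-2)$, in which case $\|\tau_{h,i}\|=\sigma_j$.

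\smallskip\textit{Proof of Claim.} The operators $a_{j'},\ldots,a_{i+1}$ commute. Therefore $\Psi_{j',i}^*a_{i+1}\Psi_{j',i}=a_{i+1}\Omega$, where $\Omega=\Psi_{j',i}^*\Psi_{j',i}$. The operator $\Omega$ is an orthogonal projection. It is diagonal with respect to $\eps_1,\ldots,\eps_r$, and its diagonal entries are polynomials in $q_{j'+1},\ldots,q_i$.

If $h<j$, write $\Psi_{h,i}(\eps_1\otimes s_h)=\Psi_{j,i}\Phi_j\zeta$. Then
$$\tau_{h,i}=q_{j-1}a_{i+1}(\Omega\,q_j\Phi_j\zeta)^{(1)}.$$
This is zero, because $q_j\Phi_j\zeta=(J\otimes q_j)\zeta$ has zero first component.

If $h\ge j$, write $\Omega(\eps_1\otimes s_h)=\eps_1\otimes s'$. By (E1), the vectors $s'$ and $a_{i+1}s'$ are fixed by $q_h$. For $h>j$ we have $\Psi_{j,i}^*=\Psi_{j,h-1}^*\Phi_h^*\Psi_{h,i}^*$ and
$$\Phi_h^*(\eps_1\otimes a_{i+1}s')=J^*\eps_1\otimes a_{i+1}s'=0,$$
so again $\tau_{h,i}=0$.

For $h=j$ we get $\tau_{j,i}=q_{j-1}a_{i+1}s'$. The operators $a_{j-1},\ldots,a_i$ also commute, so $s'$ is fixed by $a_{j-1}$, by (E1). Hence $a_{i+1}s'$ is an eigenvector of $a_{j-1}$ with eigenvalue $\chi(c_{i-j+2})$, or is zero. If $i<j+m-2$ this eigenvalue is $1$, and $\tau_{j,i}=0$. If $i=j+m-2$ it is not $1$, and $\|\tau_{j,i}\|=\|s'\|=\sigma_j$. This proves the claim.

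\smallskip
The terms of \eqref{eq-guard} not covered by the claim have $i=\max(j,h)+m-2+l$ with $l\ge1$. For these $\|\tau_{h,i}\|\le\sigma_h$, since the $\Phi$'s are contractions. Thus
$$\sigma_j\le\sum_h\sum_{l\ge1}9^{-l-\max(0,h-j)}\,\sigma_h .$$
Only finitely many $\sigma_h$ are non-zero, so we can choose $j$ for which $3^{-j}\sigma_j$ is maximal. Then $\sigma_h\le3^{h-j}\sigma_j$ for all $h$, and
$$\sigma_j\le\frac18\sum_{h\in\Z}3^{-|h-j|}\,\sigma_j=\frac14\,\sigma_j.$$
So $\sigma_j=0$, and hence all $\sigma_h$ vanish.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-matrix}]
If $n\in E$, then Lemmas \ref{lem-eigen} and \ref{lem-complete} give a non-zero vector in $\ker M(n)$.

Conversely, let $\ker M(n)\ne\{0\}$. By (F2) the system has a non-zero finitely supported solution over $\C[N]$, and so over some $V_\chi$. By Lemma \ref{lem-types} we can write $s_h=\sum_xs_{h,x}$ with $s_{h,x}$ of type $(h,x)$. Not all $s_{h,x}$ are zero. By linearity and \eqref{eq-output}, equations (E3) and (E4) imply that for every $i$
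$$\sum_xP(x)\,s_{i-|x|,x}=0\qquad\text{and}\qquad\sum_x(x_1-n)\,s_{i-|x|,x}=0.$$
All the words $w(x)$ begin with $1$ and contain the same number of ones, so none is a suffix of another. Hence for $x\neq x'$ there is a projection $q_l$ which fixes one of $s_{i-|x|,x}$ and $s_{i-|x'|,x'}$ and kills the other. These vectors are therefore pairwise orthogonal. It follows that $P(x)=0$ and $x_1=n$ whenever $s_{h,x}\neq0$. Thus $n\in E$.
\end{proof}

\section{Zero-divisor problem for $\ZZ_p\wr\ZZ$}\label{sec-single}

To pass from a matrix to a single element without enlarging the group, we spread the lamps out and use the space between them to build matrix units.

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Lemma \ref{lem-lift}, $G$ contains a twisted lamplighter $H=\langle a,t\rangle$. By (F1) we may assume that $G=H$. The last two conditions in the theorem are then equivalent by (F2).

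The number $k$ of columns of $M(n)$ depends only on $P$. Put $u=t^{k+2}$. Then $H'=\langle a,u\rangle$ is again a twisted lamplighter, with lamps $a_{(k+2)i}$. From now on $M(n)$, $M_0$ and $K(n)$ denote the matrices of Section \ref{sec-embed} built for $H'$. The symbols $a_i$, $e_i$, $q_i$, $c_j$ and $N$ still refer to $H$.

Let $z$ be the average of the elements of the finite central subgroup $\langle c_1,\ldots,c_{2k}\rangle$, and put
$$\Pi=z\,q_1e_2e_3\cdots e_{k+1}.$$
After multiplication by $z$, the elements $a_1,\ldots,a_{2k+1}$ commute. So $\Pi$ is a projection. For $1\le\alpha\le k$ it is orthogonal to $t^{-\alpha}\Pi t^\alpha$, since the former has the factor $e_{1+\alpha}$ and the latter has the factor $q_{1+\alpha}$. Thus the projections $\Pi_\alpha=t^\alpha\Pi t^{-\alpha}$, $0\le\alpha\le k$, are pairwise orthogonal.

Consider the self-adjoint matrix
$$S=\begin{pmatrix}-1&K(n)\\K(n)^*&M_0^*M_0\end{pmatrix},$$
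with rows and columns indexed by $0,\ldots,k$, and the self-adjoint element
$$T(n)=\sum_{\alpha,\beta=0}^kt^\alpha\,\Pi\,S_{\alpha\beta}\,\Pi\,t^{-\beta}+1-\sum_{\alpha=0}^k\Pi_\alpha\ \in\ \Q[H].$$
It depends affinely on $n$. So a fixed positive integer multiple of $T(n)$ has the form $A+nB$, with $A,B\in\Z[H]$ self-adjoint. It remains to show that $\ker T(n)\ne\{0\}$ if and only if $n\in E$.

The map $(\xi_0,\ldots,\xi_k)\mapsto\sum t^\alpha\xi_\alpha$ is an isometry from $(\Pi\,l^2(H))^{k+1}$ onto the range of $\sum\Pi_\alpha$. It carries $\Pi S\Pi$ to $T(n)$, and $T(n)$ is the identity on the orthogonal complement of that range. Write $\xi=(\xi_1,\ldots,\xi_k)$. Since $K(n)$ has scalar entries, the kernel of $\Pi S\Pi$ is given by
$$\xi_0=K(n)\xi,\qquad K(n)^*K(n)\xi+\Pi M_0^*M_0\xi=0.$$
Taking the inner product with $\xi$ shows that the second equation is equivalent to $K(n)\xi=0$ and $M_0\xi=0$. Hence $\ker T(n)\ne\{0\}$ if and only if $M(n)\xi=0$ has a non-zero solution in $(\Pi\,l^2(H))^k$.

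If there is such a solution, then $n\in E$ by (F1) and Proposition \ref{prop-matrix} applied to $H'$.

Conversely, let $P(x)=0$ and $x_1=n$. Define a binary word $w$ on the interval $[-(k+2),(k+2)(|x|+1)]$ by
\begin{itemize}
\item $w_{(k+2)i}=w(x)_i$ for $0\le i\le|x|$,
\item $w_l=1$ for $l\equiv1\pmod{k+2}$,
\item $w_l=0$ for all other $l$.
\end{itemize}
Let $\eta\in\C[N]$ be given by Lemma \ref{lem-eigen}. Apply Lemma \ref{lem-complete} to $H'$, with the module $V=\C[N]$. This gives a non-zero solution $\xi\in\C[H]^k$ of $M(n)\xi=0$ whose coordinates are linear combinations of the vectors $u^i\eta$, $0\le i<|x|$. By the choice of $w$ we have $u^{-i}\Pi u^i\eta=\eta$ for these $i$. So $\Pi\xi=\xi$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-top}]
Apply Theorem \ref{thm-main} to a recursively enumerable set $E$ which is not recursive. Let $X$ be the wedge of a finite presentation complex of $G$ and a $2$-sphere. Attach a $3$-cell along the class $(A+nB)\cdot[S^2]\in\pi_2(X)$. The resulting complex $X_n$ can be written down algorithmically, and it has fundamental group $G$. The top boundary map of its universal cover is multiplication by the self-adjoint element $A+nB$, followed by the inclusion of a direct summand. So the third $l^2$-Betti number of $X_n$ is non-zero exactly when $n\in E$.
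\end{proof}

\section{Metabelian and linear groups}\label{sec-classes}

We need the following structural alternative. Its proof uses Hall's theorem \cite{Hall} that integral group rings of virtually polycyclic groups are Noetherian. It also uses the theorem of Jategaonkar \cite{Jat} and Roseblade \cite{Ros} that the groups in part (a) of the definition of $\mathcal S$ are residually finite.

\begin{proposition}\label{prop-alternative}
Every $Q\in\mathcal S$ either is virtually poly-(torsion-free abelian), and so is a BFS-group, or contains a twisted lamplighter for some prime $p$, and so is not a BFS-group.
\end{proposition}

\begin{proof}
We start with a standard observation.

\smallskip
$(*)$ \emph{Let $\Gamma$ be virtually polycyclic, and let $L$ be an infinite, finitely generated $\Z[\Gamma]$-module of finite exponent. Then some element of $\Gamma$ has an infinite orbit in $L$.}
\smallskip

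Indeed, as a set $\Gamma$ is a product of finitely many cyclic subgroups. If all of these had only finite orbits, then so would $\Gamma$. Then $L$ would be a finitely generated abelian group of finite exponent, hence finite.

\smallskip\textit{Case (a).} Let $L$ be an abelian normal subgroup with $Q/L$ virtually polycyclic. Since $Q/L$ is finitely presented, $L$ is a finitely generated, hence Noetherian, $\Z[Q/L]$-module. So its torsion subgroup $L_0$ has finite exponent.

If $L_0$ is finite, then by residual finiteness some subgroup of finite index in $Q$ meets $L_0$ trivially and has poly-$\ZZ$ image in $Q/L$. This subgroup is poly-(torsion-free abelian).

If $L_0$ is infinite, then for some prime $p$ the submodule of elements killed by $p$ is infinite. By $(*)$ it contains an element $a$ with an infinite orbit under some $t\in Q$. An infinite cyclic $\F_p[x^{\pm1}]$-module is free, so $\langle a,t\rangle\cong\ZZ_p\wr\ZZ$.

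\smallskip\textit{Case (b).} By the Tits alternative \cite{Tits}, $Q$ is virtually solvable. By the Lie--Kolchin--Mal'cev theorem (see \cite{Weh}), after passing to a subgroup of finite index we may assume that $Q$ is upper triangular over an algebraically closed field $\Bbbk$. The diagonal entries generate a finitely generated subgroup of $\Bbbk^\times$. Passing to finite index again, we may assume that they lie in a torsion-free subgroup $\Delta$.

Let $U$ be the subgroup of unitriangular elements of $Q$, and let $U_j$ consist of those whose first $j-1$ superdiagonals vanish. The $U_j$ are normal in $Q$, the group $Q/U$ is free abelian of finite rank, and each $U_j/U_{j+1}$ embeds in a $\Bbbk$-vector space. In characteristic zero $Q$ is therefore poly-(torsion-free abelian). If $U$ is finite, then $Q$ is polycyclic and so virtually poly-$\ZZ$.

It remains to consider infinite $U$ in characteristic $p$. Now $U$ is nilpotent of finite exponent. A nilpotent group with finite abelianisation is finite, so $U/[U,U]$ is infinite. It is a finitely generated $\Z[Q/U]$-module, so by $(*)$ some $t\in Q$ has an infinite orbit in $U$ under conjugation. Replacing $t$ by $t^{p^l}$ for large $l$, we may assume that $t$ is diagonalisable. Its eigenvalues lie in $\Delta$, so every matrix which commutes with a non-zero power of $t$ commutes with $t$.

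Let $j$ be maximal such that $t$ does not centralise $U_j$, and pick $u\in U_j$ which does not commute with $t$. The image $\bar u\in U_j/U_{j+1}$ has an infinite orbit under $t$. For if $t^{-l}ut^l=uy$ with $l\ge1$ and $y\in U_{j+1}$, then $t^{-li}ut^{li}=uy^i$ for all $i$. As $y$ has finite order, a non-zero power of $t$ would commute with $u$. Hence $\bar u$ generates a free $\F_p[x^{\pm1}]$-module, where $x$ acts as conjugation by $t$.

Since $t$ centralises the normal subgroup $U_{j+1}$, the elements $u$ and $t^{-1}ut$ act on $U_{j+1}$ in the same way. So $a=t^{-1}ut\,u^{-1}$ centralises $U_{j+1}$. Its image $(x-1)\bar u$ also generates a free module. Therefore $H=\langle a,t\rangle$ is a twisted lamplighter, with $C=H\cap U_{j+1}$.
\end{proof}

\begin{remark}\label{rem-linear}
Twisted lamplighters cannot be avoided in case (b). Let $H\le GL_3(\F_p(x))$ be generated by
$$a=\begin{pmatrix}1&1&0\\0&1&1\\0&0&1\end{pmatrix}\quad\text{and}\quad t=\begin{pmatrix}1&0&0\\0&x&0\\0&0&1\end{pmatrix}.$$
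A non-central torsion element of $H$ has superdiagonal $(f(x),f(x^{-1}))$ with $f\ne0$. Its commutator with its conjugate by an element of infinite order has corner entry $\pm f(x)f(x^{-1})(x^l-x^{-l})$ for some $l\neq0$, and so is non-trivial. Thus $H$ has unbounded torsion but contains no lamplighter group.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm-central}]
If $G/C$ is not a BFS-group, then it contains a twisted lamplighter by Proposition \ref{prop-alternative}. So does $G$, by Lemma \ref{lem-lift}, and both problems are undecidable by Theorem \ref{thm-main}. They are also undecidable if the torsion problem is. Indeed, as noted in \cite{Gra15}, $1-g$ is a zero-divisor exactly when $g$ has finite order, and the same condition characterises $\ker(1-g)\neq\{0\}$.

Suppose that $G/C$ is a BFS-group and that the torsion problem is decidable. By Proposition \ref{prop-alternative} there is a subgroup $G_1\ge C$ of finite index with $G_1/C$ poly-(torsion-free abelian). The torsion elements of $G_1$ form the torsion subgroup $C_0$ of $C$, and $G_1/C_0$ is again poly-(torsion-free abelian). By Proposition \ref{prop-decidable} and (F3), Kernel-over-$\Z[G]$ is decidable. Since $G$ is amenable, so is Zero-divisors-in-$\Z[G]$, by (F2).
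\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-dichotomy}]
Groups in $\mathcal S$ have decidable word problem. In case (b) this is because the matrix entries lie in a finitely generated field. In case (a), by Hall's theorem, $G$ is defined by finitely many relations together with the requirement that the normal closure of a certain finite set be abelian. Hence both the trivial words and the finite quotients of $G$ can be enumerated, and $G$ is residually finite.

In a BFS-group with decidable word problem the torsion problem is decidable, since the orders of torsion elements are bounded. The theorem is therefore the case $C=\{1\}$ of Theorem \ref{thm-central}.
\end{proof}

\end{document}
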